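\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Phase-ordering percolation and rigorous bounds on the domain-wall dimension\\ in segregating binary Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The domain walls of segregating binary Bose--Einstein condensates are analyzed without a scaling hypothesis, starting from the nonlinear Gross--Pitaevskii equations on an $L\times L$ mesh with random seeds. For equal populations, we prove that the mean length of the open walls is at least $L^{4/3-o(1)}$ at every fixed time and for every intercomponent interaction. If the seeds are bounded and the density image contains an arbitrarily weak readout noise, the length is also at most of order $L^{2-\eta}$ with $\eta>0$, so that the wall dimension is noninteger. Before the instability saturates, the population fraction at which a component starts to wrap around the system is exactly $1/2$. The exponent $4/3$ was previously available for independent percolation and positively correlated Gaussian fields. Here Liouville's theorem takes the place of those assumptions.
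\end{abstract}

\maketitle

\section{INTRODUCTION}

A system quenched through a symmetry-breaking transition selects different ordered states in distant regions, and topological defects remain where these regions meet \cite{Kibble,Zurek}. For a broken $Z_2$ symmetry the defects are domain walls. A wall that runs across the sample can outlive the small loops and decide the final state. Its geometry is a percolation problem, and critical percolation describes the large domains in coarsening Ising magnets \cite{Arenzon,Barros}.

Takeuchi, Mizuno, and Dehara \cite{TMD} brought this viewpoint to binary Bose--Einstein condensates (BECs). Simulating the Gross--Pitaevskii (GP) equations, they estimated a threshold $p_c=0.497(2)$ for the initial pattern and a dimension $D_R\approx1.7$ for the wall between the largest domains. They also argued that $1\le D_R\le D_S$, where $D_S$ is the dimension of the critical cluster, by assuming standard percolation scaling. Later simulations of binary \cite{T16,T18} and spinor \cite{BB} condensates support that assumption. Universality would give the hull dimension $7/4$, which is proved for independent sites on the triangular lattice \cite{SW}. To our knowledge, none of these properties has been derived from the GP equations.

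The rigorous theory of correlated patterns deals mainly with Gaussian fields. Their threshold is known under weak assumptions \cite{MRV}. Crossing estimates at the threshold have been proved for positively correlated fields \cite{BG} and for certain perturbations of independent sites \cite{BG2}. A general criterion for curves of dimension above one was given in Ref.~\cite{AB}. The work closest to ours is that of Dewan and Muirhead \cite{DM}. For continuous Gaussian fields with finite-range, positive correlations, they showed that a zero line extends to distance $d$ with probability at least $cd^{-2/3}$, which corresponds to dimension at least $4/3$. Their method follows Benjamini, Schramm, and Wilson \cite{BSW} and compares two inequalities for exploration algorithms \cite{OSSS,OS}.

A segregating condensate is outside this class. Its density difference is not Gaussian, the instability produces oscillating correlations, and the pattern does not depend monotonically on the seeds.

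In this paper, we prove the bound $4/3$ for the full nonlinear dynamics at all times. We keep the comparison of Refs.~\cite{BSW,DM} and add two ingredients. Liouville's theorem converts an increase of the final density difference into a quasilocal displacement of the seeds. A self-dual winding event on the torus removes the need for crossing estimates and positive correlations. We also locate the threshold of the initial pattern, and we bound the dimension away from two for images with readout noise.

The paper is arranged as follows. Section II sets up the model, derives the dynamical estimates, and determines the threshold. Section III bounds the wall dimension. Section IV summarizes the results and their limits. Standard inequalities and a crossing argument are placed in the Appendixes.

\section{Domain patterns}

\subsection{Formulation}

We use a periodic square mesh of $L\times L$ sites, in units where $\hbar$, the mesh spacing, and the background density equal one. The order parameters obey
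\begin{equation}
i\partial_t\psi_j=-J\Delta\psi_j+U_j\psi_j,\qquad U_j=g(n_j+\gamma n_k),
\label{GP}
\end{equation}
where $\{j,k\}=\{1,2\}$, $n_j=|\psi_j|^2$, and $\Delta$ is the five-point Laplacian. The constants $J,g>0$ and $\gamma>1$ are arbitrary. The initial state with occupation rate $p$ is
\begin{equation}
\begin{split}
\psi_1(x,0)&=\sqrt p+\delta(\omega_{x1}+i\omega_{x2}),\\
\psi_2(x,0)&=\sqrt{1-p}+\delta(\omega_{x3}+i\omega_{x4}).
\end{split}
\end{equation}
The seeds $\omega_i$ are independent and identically distributed, and $x_i$ is the site of seed $i$. Their density $\rho$ is continuously differentiable, vanishes outside $[-B,B]$ with $B\ge1$, and has finite $I=\int\rho'^2/\rho$. We also assume $\omega_i=\Theta(\zeta_i)$, with $\zeta_i$ standard normal and $0\le\Theta'\le b$. An example is $\rho(\omega)\propto(1-\omega^2)^2$ on $[-1,1]$. Gaussian seeds are treated in Sec.~\ref{gauss}.

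The image at time $t$ is
\begin{equation}
M(x)=n_d(x,t)+\epsilon\chi_x,\qquad n_d=n_1-n_2,
\end{equation}
where the $\chi_x$ are independent standard normal variables and $0\le\epsilon\le1$. The case $\epsilon=0$ is the pattern of Ref.~\cite{TMD}, and $\epsilon>0$ models readout noise.

We add a vertex at each plaquette center, join it to the four corners, and give it the average of $M$ over those corners. This reproduces the saddle-point rule of Ref.~\cite{TMD}. A vertex $z$ is positive if $M(z)>0$ and negative otherwise. The walls are the disjoint simple closed curves that cross the edges joining opposite signs. The length of a wall is the number of bonds of the original mesh that it crosses.

Below, $|x-y|$ is the maximum-norm distance and $\av{\cdots}$ is the average over all random variables. Unless stated otherwise, $C$ is a constant depending only on $J,g,\gamma,\delta,b,I$, and $K$ is a constant of the form
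\begin{equation}
K=\exp[C(1+t)^2B].
\label{K}
\end{equation}
Both may change from line to line.

\subsection{Characteristic scales}

We first bound the amplitude. The density $n_j$ satisfies a continuity equation whose current across a bond $xx'$ is at most $J[n_j(x)+n_j(x')]$. The logarithmic time derivative of $\sum_xe^{-|x-y|/(1+t)}n_j(x)$ is therefore at most $C/(1+t)$. Hence
\begin{equation}
|\psi(y,s)|\le A\equiv C(1+t)B\qquad(0\le s\le t),
\end{equation}
where $\psi=(\psi_1,\psi_2)$.

Next, let $\psi'$ be another such solution. Put $u=\psi-\psi'$ and $\mu_j=n_j-n_j'$. Then
\[
i\partial_su_j=-J\Delta u_j+U_ju_j+(U_j-U_j')\psi_j'.
\]
Since $U_j$ is real, the second term does not change $|u_j|$. The third is at most $CA|\mu|$, and the continuity equation bounds $|\partial_s\mu|$ by $CA$ times nearby values of $|u|$. Thus $Z=|u|+|\mu|$ obeys
\[
|\partial_sZ(x)|\le CA\max_{|x'-x|\le1}Z(x').
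\]
Let $w>0$ be a weight that changes by at most a factor $e^2$ between neighbors. Gronwall's inequality gives
\begin{equation}
|u(\cdot,s_0)|\le w\ \Longrightarrow\ |u(\cdot,s)|\le Kw
\label{prop}
\end{equation}
for all $s_0,s\in[0,t]$. The same proof applies to solutions of the linearized equation, with $\mu_j=2\operatorname{Re}(\psi_j^*u_j)$. It also applies on the infinite mesh.

We need two special cases. First,
\begin{equation}
|\partial n_d(y,t)/\partial\omega_i|\le K|\psi(y,t)|e^{-2|x_i-y|}.
\label{grad}
\end{equation}
Second, if two sets of seeds agree within distance $r$ of $y$, then
\begin{equation}
|\psi(x,s)-\psi'(x,s)|\le Ke^{|x-y|-r}.
\label{loc}
\end{equation}
Let $M^r(y)$ be the value of $M(y)$ obtained after setting all seeds farther than $r$ from $y$ to zero. By \Eq{loc}, $|M^r-M|\le Ke^{-r}$.

\subsection{Liouville identity}

Equation (\ref{GP}) is Hamiltonian, so the map $\omega\mapsto\psi(\cdot,t)$ is a diffeomorphism with constant Jacobian. Let $W$ be a smooth vector field in the four real components of $\psi(y,t)$ at one site $y$. Its pullback $V$ to the space of seeds has the same divergence as $W$.

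Explicitly, $V=v(\cdot,0)/\delta$, where $v$ solves the linearized equation, and $v(\cdot,t)$ equals $W$ at $y$ and zero elsewhere. By \Eq{prop}, $|V_i|\le K|W|e^{-2|x_i-y|}$. For any smooth function $G$ of the final field and of $\chi$ that is bounded with bounded gradient, integration by parts in $\omega$ gives
\begin{equation}
\av{W\cdot\nabla G}=\av{G\sigma_W},\quad
\sigma_W=-\dv W-\sum_iV_i\frac{\rho'(\omega_i)}{\rho(\omega_i)}.
\label{ibp}
\end{equation}
There is no boundary term because $\rho$ vanishes at $\pm B$. The last sum is bounded by $|W|Y$, where
\[
Y=K\sum_ie^{-2|x_i-y|}|\rho'(\omega_i)/\rho(\omega_i)|,\qquad\av{Y^2}\le K.
\]

The identity shows that $M$ is rarely small. Let $y$ be the vertex $z$ itself, or a corner if $z$ is a center, and put $a=\operatorname{Re}\psi_1(y,t)$. Then $M(z)$ is $a^2$ or $a^2/4$ plus terms not containing $a$. The values of $a$ with $|M(z)|\le2\kappa$ thus fill a set of length at most $C\sqrt\kappa$. Take a smooth cutoff in $M(z)$ that equals one for $|M(z)|\le\kappa$ and zero beyond $2\kappa$, and let $G$ be its integral in $a$ from $-\infty$. Since $0\le G\le C\sqrt\kappa$, \Eq{ibp} with $W=\partial/\partial a$ yields
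\begin{equation}
\Pr(|M(z)|\le\kappa)\le K\sqrt\kappa.
\label{anti}
\end{equation}

It also controls sites where both components are depleted. For $\lambda>0$, put $\Lambda=(|\psi(y,t)|^2+\lambda^2)^{1/2}$. The field $W=\psi(y,t)/\Lambda^2$ has $\dv W\ge2/\Lambda^2$ and $|W|\le1/\Lambda$. With $G=1$ we obtain $2\av{\Lambda^{-2}}\le\av{Y/\Lambda}$. By the Schwarz inequality,
\begin{equation}
\av{\Lambda^{-2}}\le K\quad\text{uniformly in }\lambda.
\label{hardy}
\end{equation}

\subsection{Open walls and winding probability}

The union of one row and one column of the mesh is called a \emph{cut}. It unfolds the torus into a square box. A wall is \emph{open} if it crosses the cut, and $R_o$ is the total length of the open walls. By translation invariance, $\av{R_o}$ does not depend on the position of the cut.

Every closed path has a pair of winding numbers $(a_1,a_2)$. Define
\begin{equation}
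{\cal V}=\{(a_1,a_2):a_1>0,\ a_2\ge0\}.
\end{equation}
Let $f=1$ if some positive closed path has its winding pair in ${\cal V}$, and $f=0$ otherwise. This is an increasing function of $M$. Winding events of this kind are used in homological percolation \cite{DKS}.

There are two possible configurations. In the first, some wall has a nonzero winding pair $e$. Both signs then have closed paths running along that wall. No closed path of one sign can cross it, so all their winding pairs are multiples of $e$. Thus $f=1$ exactly when $e$ or $-e$ belongs to ${\cal V}$.

In the second, every wall bounds a disk. The complement of these disks, which we call the sea, has a single sign and carries all winding pairs. The other sign does not wind. Thus $f=1$ exactly when the sea is positive.

A quarter turn maps ${\cal V}\cup-{\cal V}$ onto its complement among nonzero pairs. Combined with a reversal of all signs, it therefore sends $f$ to $1-f$ in both cases. For $p=1/2$ this operation preserves the distribution of the signs, because the components can be exchanged and $M(z)\ne0$ almost surely. Hence
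\begin{equation}
\av f=1/2\qquad(p=1/2).
\label{half}
\end{equation}

\subsection{Percolation threshold}

Put $\Gamma=g(\gamma-1)/2$. This is the fastest growth rate of the instability when the mesh resolves it, and linear theory predicts saturation at $t\simeq\Gamma^{-1}\ln(1/\delta)$.

\emph{Result 1. Fix $0<\theta<1$, and let $\delta$ be sufficiently small, depending on $\theta,J,g,\gamma,B$. Suppose that $t\le(1-\theta)\Gamma^{-1}\ln(1/\delta)$ and $p\ne1/2$. For large $L$, with probability at least}
\begin{equation}
1-\frac{K}{(p-1/2)^2\ln L},
\label{pc}
\end{equation}
\emph{the majority component winds in two independent directions and the minority component does not wind. This holds for every $\epsilon\in[0,1]$.}

We first show that the pattern is monotone in $p$ in this time range. In this step the constants do not depend on $\delta$, $p$, or $L$. Put $p=\sin^2\varphi$. Let $u$ now be the deviation from the uniform solution, in the frame that removes the phases of that solution. It obeys $\partial_su={\cal L}u+O(u^2)$, with coefficients smooth in $\varphi$. The Bogoliubov frequencies are given by
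\[
\Omega^2=e_k(e_k+2c_\pm),\quad
c_\pm=\frac g2\Big[1\pm\sqrt{1+4p(1-p)(\gamma^2-1)}\Big],
\]
where $e_k\ge0$ is the kinetic energy. Since $c_-\ge-\Gamma$, no growth rate exceeds $\Gamma$.

Choose $\Gamma'>\Gamma$ by $(1-\theta)\Gamma'=(1-\theta/2)\Gamma$. Write the Fourier symbol of $e^{s{\cal L}}$ as a resolvent integral over a fixed contour with real part at most $\Gamma'$. This bounds the symbol and its first three $k$ derivatives by $Ce^{\Gamma's}$. Its kernel is therefore absolutely summable, and $\|e^{s{\cal L}}\|\le Ce^{\Gamma's}$ in the maximum norm. Duhamel's formula and continuity in $s$ give
\[
\|u(s)\|\le C\delta e^{\Gamma's}\le C\delta^{\theta/2}.
\]

The derivative $\partial_\varphi u$ vanishes initially. It obeys the same linear equation with a source of size $O(\|u\|+\|u\|\,\|\partial_\varphi u\|)$. Gronwall's inequality then gives $\|\partial_\varphi u(t)\|\le Ct\delta^{\theta/2}$. Consequently, the $\varphi$ derivative of $n_d-(2p-1)$ tends to zero uniformly as $\delta\to0$. For $p\ge1/2$ we have $2p-1\ge(4/\pi)(\varphi-\pi/4)$. With the same random variables on both sides, it follows that
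\begin{equation}
M|_p\ge M|_{1/2}+(p-1/2)
\label{mono}
\end{equation}
at every vertex.

It remains to show that such a shift suffices. As in Ref.~\cite{MRV}, we use the concentration of a threshold level. At $p=1/2$, let $T$ be the largest value of $\min M$ along a closed path with winding pair in ${\cal V}$. By \Eq{half}, zero is a median of $T$, so $\av{T^2}\le2\Var T$.

Regard $T$ as a Lipschitz function of the $5L^2$ normal variables $\zeta,\chi$. Almost everywhere, its gradient equals that of some $M(z)$. Equation (\ref{grad}) then gives $\sum_i|\partial_iT|\le K$. By translation invariance, both $\av{|\partial_iT|}$ and $\av{|\partial_iT|^2}$ are at most $K/L^2$.

Now apply Talagrand's inequality (\ref{tal}). The terms with $\av{|\partial_iT|^2}\le L^{-3}$ contribute at most $C/L$. In the other terms, the ratio inside the logarithm is at least $\sqrt L/K$. Hence $\Var T\le K/\ln L$ for large $L$.

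Chebyshev's inequality bounds the probability of $T\le-(p-1/2)$. The same bound holds for ${\cal V}$ rotated by a quarter turn. Outside these two events, \Eq{mono} gives positive closed paths with linearly independent winding pairs. Every winding path meets one of them, so no negative path winds. Exchanging the components covers $p<1/2$ and completes the proof.

\section{Fractal analysis}

From now on $p=1/2$, and there is no restriction on $t$ or $\delta>0$. The following is our main result.

\emph{Result 2. For every $t\ge0$, $\epsilon\in[0,1]$, and $L\ge3$,}
\begin{equation}
\av{R_o}\ge\frac{L^{4/3}}{K\ln^3L}-L,
\label{main}
\end{equation}
\emph{with $K$ of the form (\ref{K}).}

This gives $\av{R_o}\ge L^{4/3-o(1)}$ at fixed $t$, and even when $t=o(\sqrt{\ln L})$.

To connect it with Ref.~\cite{TMD}, suppose that a bond lies on a wall extending to distance $d$ with probability at most $Cd^{-h}$, where $h<1$. Summing over the distance from the cut gives $\av{R_o}\le CL^{2-h}$. Result 2 therefore requires $h\le2/3$. In the scaling picture of Ref.~\cite{TMD}, where $D_R=2-h$, this improves $D_R\ge1$ to $D_R\ge4/3$.

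In the proof we may take $L$ large and assume that each $K$ is at most $L$. Otherwise, enlarging the final constant makes the right side of \Eq{main} negative. We set
\begin{equation}
\kappa=L^{-30},\qquad\lambda=L^{-33},\qquad r=\lceil80\ln L\rceil.
\end{equation}
By \Eq{anti}, the event ${\cal B}$ that $|M(z)|\le\kappa$ at some vertex has probability at most $2L^{-12}$. Outside ${\cal B}$, the fields $M$ and $M^r$ have the same signs.

\subsection{Exploration of the walls}

Choose a cut uniformly at random. Evaluate $M^r$ on it, and follow each wall of $M^r$ that crosses it until the wall closes. To follow a wall, evaluate $M^r$ at the corners of the plaquettes it visits.

This procedure determines $f^r\equiv f(M^r)$. Every winding wall crosses the cut, so the first case of Sec.~II\,D is detected. In the second case, a wall that has not been followed bounds a disk disjoint from the cut. The cut is connected and winds, so it cannot be covered by the disjoint outermost disks. The walls already followed thus identify a point of the cut that lies in the sea, and its sign is known.

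By translation invariance, each site is evaluated with the same probability $q\ge1/L$. A wall cannot encircle a center alone, since the center carries the average of its corners. Every plaquette visited by a wall therefore has a bond crossed by that wall. Each bond borders two plaquettes, so
\begin{equation}
qL^2\le2L+8\av{R_o}+1,
\label{q}
\end{equation}
where the last term accounts for ${\cal B}$. Any given random variable is read with probability at most $(2r+1)^2q$.

\subsection{Response to a bias}

We smooth $f$ by averaging it over independent shifts of the site values $M(y)$, each with a smooth density obtained by scaling a fixed one to $[-\kappa,\kappa]$. The resulting function $F(M)$ equals both $f$ and $f^r$ outside ${\cal B}$. Its derivatives $F_y=\partial F/\partial M(y)$ satisfy $0\le F_y\le C/\kappa$. Define
\begin{equation}
{\cal S}=\sum_y\av{(|\psi(y,t)|+\epsilon)F_y}.
\end{equation}
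This is the linear response of the smoothed winding probability to a positive bias. We bound it from both sides in terms of $q$.

For the lower bound, resample one of the $5L^2$ normal variables. By \Eq{l1}, the probability that $f^r$ changes is at most $C\av{|\partial_iF|}+2\Pr({\cal B})$. Since $F_y\ge0$, \Eq{grad} gives $\sum_i\av{|\partial_iF|}\le K{\cal S}$. Also, $\Var f^r\ge1/5$ by \Eq{half}. The exploration inequality (\ref{osss}) now yields
\begin{equation}
1\le Kr^2q\,({\cal S}+1).
\label{lower}
\end{equation}

For the upper bound, we use \Eq{ibp} at site $y$ with
\begin{equation}
W=(\psi_1,-\psi_2)/\Lambda.
\end{equation}
This field raises the density difference:
\[
W\cdot\nabla n_d=2|\psi|^2/\Lambda\ge2(|\psi|-\lambda).
\]
Moreover, $|W|\le1$ and $\dv W=-n_d/\Lambda^3$, so $|\dv W|\le1/\Lambda$. Put $\sigma_y=\sigma_W/2+\chi_y$. Equations (\ref{ibp}) and (\ref{hardy}) give $\av{\sigma_y}=0$ and $\av{\sigma_y^2}\le K$. Using also $\av{F\chi_y}=\epsilon\av{F_y}$, we find
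\begin{equation}
{\cal S}\le\sum_y\av{F\sigma_y}+CL^2\lambda/\kappa.
\label{score}
\end{equation}

We next show that $\sigma_y$ is almost local. Let $\psi'$, $v'$, and $V'$ be computed with the seeds farther than $r$ from $y$ set to zero. The fields $W$ and $\dv W$ have Lipschitz constants $C/\lambda$ and $C/\lambda^2$. By \Eq{loc}, the final values of $v$ and $v'$ differ by at most $Ke^{-r}/\lambda$. The difference $v-v'$ solves the linearized equation with a source bounded by
\[
CA|\psi-\psi'|\,|v'|\le Ke^{-r}e^{-|x-y|}.
\]
Duhamel's formula and \Eq{prop} therefore give
\[
|V_i-V_i'|\le K\lambda^{-1}e^{-r}e^{-|x_i-y|}.
\]
In \Eq{ibp}, replace $\psi,V$ by $\psi',V'$ and drop the terms with $|x_i-y|>r$. This approximates $\sigma_y$ by a function of the variables within distance $r$ of $y$, with root-mean-square error at most $K\lambda^{-2}e^{-r}$.

The conditional mean $\sigma_y^r$ of $\sigma_y$, given those variables, is at least as accurate. It has mean zero and second moment at most $K$. We replace $F$ by $f^r$ and $\sigma_y$ by $\sigma_y^r$ in \Eq{score}. The total error is at most $KL^2[\Pr({\cal B})^{1/2}+\lambda^{-2}e^{-r}]$, so
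\begin{equation}
{\cal S}\le\sum_y\av{f^r\sigma_y^r}+C.
\label{score2}
\end{equation}

The sum is estimated by the argument of Ref.~\cite{OS}, applied to blocks. Divide the sites into at most $(4r+1)^2$ classes, such that sites in one class are more than $2r$ apart. For a fixed class, the blocks of radius $r$ around its sites are disjoint. Modify the exploration so that it reads an entire block as soon as it reads any variable in it. Let ${\cal J}$ be the set of sites of the class whose blocks are read. Then $\Pr(y\in{\cal J})\le(4r+1)^2q$.

Given the completed exploration, $f^r$ is known and the unread blocks retain their original distribution. Hence only $y\in{\cal J}$ contribute to \Eq{score2}. The decision to read a block is made before any of its contents are seen. Thus $\sum_{y\in{\cal J}}\sigma_y^r$ is a sum of martingale differences, with second moment
\[
\sum_y\Pr(y\in{\cal J})\av{(\sigma_y^r)^2}\le Kr^2qN_c,
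\]
where $N_c$ is the size of the class. Applying the Schwarz inequality within each class, and then to the sum over classes, gives
\begin{equation}
{\cal S}\le Kr^2L\sqrt q+C.
\label{upper}
\end{equation}

Since $L\sqrt q\ge1$, Eqs.~(\ref{lower}) and (\ref{upper}) imply $1\le Kr^4Lq^{3/2}$. Therefore $qL^2\ge L^{4/3}/(Kr^{8/3})$, and \Eq{q} proves Result 2.

\subsection{Gaussian seeds}\label{gauss}

Standard normal seeds, as used in the truncated Wigner approximation, are covered by the dependence of $K$ on $B$. Put $B=4\sqrt{\ln L}+1$ and take
\[
\rho(\omega)\propto e^{-\omega^2/2}\big[1-(|\omega|-B+1)_+^2\big]_+^2,
\]
where $(\cdot)_+$ is the positive part. The second factor is log-concave, so $b=1$ is admissible by Caffarelli's contraction theorem (Appendix A). The integral $I$ is bounded uniformly in $L$.

These seeds can be coupled to normal ones so that all $4L^2$ agree, except with probability $CL^{-6}$. Since $R_o\le2L^2$, the mean length changes by $o(1)$. Finally, \Eq{K} gives $K=L^{o(1)}$ at fixed $t$. Thus $\av{R_o}\ge L^{4/3-o(1)}$ also holds for Gaussian seeds.

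\subsection{Noninteger dimension}

We return to bounded seeds. Let $S_M$ be the area of the largest domain, and let $R_M$ be the length of the wall between the largest domains of the two components. The latter is the relic wall of Ref.~\cite{TMD}.

\emph{Result 3. For every $t\ge0$ and $0<\epsilon\le1$, there are constants $\eta>0$ and $C$, independent of $L$, such that}
\begin{equation}
\av{R_o},\ \av{R_M},\ \av{S_M}\le CL^{2-\eta}.
\label{two}
\end{equation}
\emph{Consequently, all limit points of $\ln\av{R_o}/\ln L$ lie in $[4/3,2-\eta]$.}

Here and in Appendix B, constants may depend on $t$, $B$, and $\epsilon$. We work on the infinite mesh and first find a substitute for positive correlations. Consider increasing events $E_1,\dots,E_k$, each depending on finitely many values of $M$ and having probability at least $a>0$. We claim that
\begin{equation}
\Pr(E_1\cap\dots\cap E_k)\ge c(a,k)>0,
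\label{glue}
\end{equation}
however many sites the events involve. The idea of conditioning on an environment to recover Harris's inequality is familiar from Voronoi percolation \cite{AGMT}.

We may discard events of probability one. Let $Q_l$ be the probability of $E_l$ given the seeds, and let $G_l=\Phi^{-1}(Q_l)$, where $\Phi$ is the normal distribution function. By \Eq{shift}, $G_l$ is a $1/\epsilon$-Lipschitz function of $n_d$ in the Euclidean norm. By \Eq{grad}, the Jacobian of $n_d$ with respect to $\zeta$ has bounded absolute row and column sums, and hence bounded Euclidean norm. The Poincar\'e inequality gives $\Var G_l\le C$.

Since $\av{Q_l}\ge a$, we have $\Pr(Q_l\ge a/2)\ge a/2$. Chebyshev's inequality then bounds $\av{G_l}$ from below in terms of $a$. A second application gives $c_1(a,k)>0$ with $\Pr(Q_l<c_1)\le1/(2k)$. Given the seeds, the values $M(x)$ are independent. Harris's inequality thus proves \Eq{glue} with $c=c_1^k/2$.

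Appendix B deduces from \Eq{glue} that, for some $0<\eta_0<1$,
\begin{equation}
\Pr(\text{the domain of }x\text{ reaches distance }d)\le Cd^{-\eta_0}.
\label{arm}
\end{equation}
A solution on the torus is a solution on the infinite mesh with periodic seeds. By \Eq{loc}, the two patterns can be coupled to agree within distance $L/4$ of $x$, except with probability $CL^2e^{-L/4}$. Equation (\ref{arm}) therefore holds on the torus too.

Each open wall is bordered by a positive domain that reaches the cut. Summing \Eq{arm} over the distance from the cut gives $\av{R_o}\le CL^{2-\eta_0}$. If a domain has area greater than $(2\sqrt L+1)^2$, it reaches distance $\sqrt L$ from each of its sites. Hence $\av{S_M}\le CL^{2-\eta_0/2}$. Since $R_M\le4S_M$, Result 3 follows with $\eta=\eta_0/2$.

\section{Conclusion and discussion}

We have derived from the nonlinear GP equations on a mesh that the open walls of a symmetric binary condensate have dimension at least $4/3$ at every time. For bounded seeds and any nonzero readout noise, the dimension is also strictly below two, and \Eq{arm} excludes an infinite domain at $p=1/2$. Before saturation, the winding threshold is exactly $1/2$. All three results include weak segregation, where the simulations of Ref.~\cite{TMD} become impractical.

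The proof also bears on the question, raised in Ref.~\cite{TMD}, of how $h$ is related to other exponents. If $\av{R_o}\sim L^{2-h}$, and if the response is assumed to scale as ${\cal S}\sim L^{1/\nu}$, then Eqs.~(\ref{q}), (\ref{lower}), and (\ref{upper}) give
\begin{equation}
h\le1/\nu\le1-h/2.
\end{equation}
The expected values $h=1/4$ and $\nu=4/3$ satisfy both inequalities.

Several questions remain open. We have not obtained the expected dimension $7/4$, nor an upper bound below two at $\epsilon=0$. The lower bound concerns the total length of the open walls, and identifying its exponent with that of the single relic wall still uses the scaling picture. Result 1 does not cover the saturated pattern. Finally, our constants depend on the mesh and grow with time. We have therefore proved neither a continuum limit nor the dynamic scaling law in terms of the growing domain size.

\appendix

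\section{Inequalities for independent variables}

We list the standard results used above. For a Lipschitz function $G$ of independent standard normal variables, the Poincar\'e inequality is $\Var G\le\av{|\nabla G|^2}$. Talagrand's inequality \cite{Tal,CL} is
\begin{equation}
\Var G\le C\sum_i\frac{\av{|\partial_iG|^2}}{1+\ln\big(\av{|\partial_iG|^2}^{1/2}/\av{|\partial_iG|}\big)}.
\label{tal}
\end{equation}
If $G^{(i)}$ denotes $G$ with variable $i$ resampled, then
\begin{equation}
\av{|G-G^{(i)}|}\le C\av{|\partial_iG|}.
\label{l1}
\end{equation}
This follows by integrating $\partial_iG$ between the two samples and using $\Phi(1-\Phi)\le C\Phi'$. Both constants $C$ are absolute.

Let $f\in\{0,1\}$ be a function of finitely many independent variables. Suppose that it is determined by a possibly randomized algorithm that reads the variables one at a time, and reads variable $i$ with probability $q_i$. Then \cite{OSSS,DRT}
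\begin{equation}
\Var f\le\sum_iq_i\Pr(f\ne f^{(i)}).
\label{osss}
\end{equation}

For a standard normal vector $\chi$ and a set $E$ with probability strictly between zero and one, the Neyman--Pearson lemma gives
\begin{equation}
|\Phi^{-1}[\Pr(\chi+u\in E)]-\Phi^{-1}[\Pr(\chi\in E)]|\le|u|_2.
\label{shift}
\end{equation}
Harris's inequality \cite{Harris} states that increasing events of independent variables are positively correlated. Caffarelli's theorem \cite{Caf} states that a probability density equal to the normal density times a log-concave factor is the image of the normal law under a monotone $1$-Lipschitz map.

\section{Circuits around a site}

We prove \Eq{arm} by the argument of Tassion \cite{Tas}, with \Eq{glue} replacing positive correlations. Every use of \Eq{glue} involves a bounded number of events.

Let $S_N=[-N,N]^2$. The mesh with centers is a triangulation, so $S_N$ has either a positive horizontal crossing or a negative vertical crossing, and not both. By symmetry each has probability $1/2$.

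Let $H_N(a,a')$ be the event that a positive path in $S_N$ joins the left side to $\{N\}\times[a,a']$. Then $\Pr H_N(0,N)\ge1/4$. Let $\alpha_N\le N$ be the least integer $a\ge0$ with $\Pr H_N(0,a)\ge1/8$. By minimality,
\begin{equation}
\Pr H_N(0,\alpha_N)\ge1/8,\qquad\Pr H_N(\alpha_N,N)\ge1/8.
\end{equation}

Let $O_d$ be the event that a positive circuit surrounds the origin within $d\le|x|\le2d$. Such events, for either sign, are almost independent when the values of $d$ differ by factors of at least four. Indeed, replacing $M$ by $M^{d/4}$ in each annulus makes them independent. It changes a sign there with probability at most $Cd^2e^{-d/4}$, since $M(z)$ has a bounded density for $\epsilon>0$.

\emph{Step 1.} Put $N'=\lfloor3N/2\rfloor$, and call $N\ge8$ good if $\alpha_{N'}\le2\alpha_N$. We show that $\Pr O_{4N}\ge c_2>0$ for good $N$.

Take the four reflections of $H_N(\alpha_N,N)$ together with a positive vertical crossing of $S_N$. They give a connected positive set that touches both vertical sides at heights $\ge\alpha_N$ and at heights $\le-\alpha_N$. Add a translate of $H_{N'}(0,\alpha_{N'})$ whose target starts at $(N,-\alpha_N)$. Its path begins outside $S_N$, stays to the left of the line $x_1=N$, and ends in $\{N\}\times[-\alpha_N,\alpha_N]$. It must therefore meet the connected set. Add the mirror image of this event as well.

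The result is a crossing of a rectangle of length at least $4N-2$ and height at most $7N/2$. Overlapping translates, joined by square crossings, give a crossing of length $16N$. Four such crossings give $O_{4N}$, and \Eq{glue} proves the claim.

\emph{Step 2.} Suppose that $\Pr O_d\ge c_2$, $N\ge2d$, and $\alpha_N\le d$. Place two mirror images of $H_N(0,\alpha_N)$ side by side, with a common target $\{0\}\times[0,\alpha_N]$. The circuit $O_d$ joins their paths into a crossing of a $4N\times2N$ rectangle. Gluing as before gives $\Pr O_{2N}\ge c_3>0$.

\emph{Step 3.} Choose $k$ with $(1-c_3)^k<1/16$, and put $C_1=4^{k+1}$. If $d$ is large and $\Pr O_d\ge c_2$, then $\alpha_N>d$ for some $N\in[2d,C_1d]$.

Otherwise, Step 2 and sign symmetry give negative circuits at each scale $4d,\dots,4^kd$ with probability at least $c_3$. At least one of them occurs with probability greater than $7/8$. When centered at $(N,0)$ with $N=C_1d$, such a circuit excludes $H_N(0,d)$. This forces $\alpha_N>d$, a contradiction.

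\emph{Step 4.} If $N$ is not good, then $\alpha_{N'}\ge1$ and $\alpha_{N'}/N'\ge(4/3)\alpha_N/N$. Since $\alpha_N/N\le1$, iteration of $N\mapsto N'$ always reaches a good scale. It does so in a bounded number of steps if initially $\alpha_N/N\ge1/C_1$.

There are thus arbitrarily large good scales. By Steps 1 and 3, every large good scale $N$ is followed by another in $[8N,CN]$. We obtain a sequence of annuli with bounded scale ratios, in each of which a circuit of either prescribed sign has probability at least $c_2$.

A domain reaching distance $d$ excludes circuits of the opposite sign in at least $c\ln d$ of these annuli lying between $\sqrt d$ and $d$. Their near independence gives \Eq{arm}.

\begin{thebibliography}{99}
\bibitem{Kibble} T. W. B. Kibble, J. Phys. A \textbf{9}, 1387 (1976).
\bibitem{Zurek} W. H. Zurek, Phys. Rep. \textbf{276}, 177 (1996).
\bibitem{Arenzon} J. J. Arenzon, A. J. Bray, L. F. Cugliandolo, and A. Sicilia, Phys. Rev. Lett. \textbf{98}, 145701 (2007).
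\bibitem{Barros} K. Barros, P. L. Krapivsky, and S. Redner, Phys. Rev. E \textbf{80}, 040101 (2009).
\bibitem{TMD} H. Takeuchi, Y. Mizuno, and K. Dehara, arXiv:1505.02276.
\bibitem{T16} H. Takeuchi, arXiv:1801.05517.
\bibitem{T18} H. Takeuchi, arXiv:1703.10581.
\bibitem{BB} A. Bourges and P. B. Blakie, arXiv:1704.06332.
\bibitem{SW} S. Smirnov and W. Werner, Math. Res. Lett. \textbf{8}, 729 (2001).
\bibitem{MRV} S. Muirhead, A. Rivera, and H. Vanneuville, arXiv:2010.11770.
\bibitem{BG} V. Beffara and D. Gayet, Publ. Math. IH\'ES \textbf{126}, 131 (2017).
\bibitem{BG2} V. Beffara and D. Gayet, arXiv:1710.10644.
\bibitem{AB} M. Aizenman and A. Burchard, Duke Math. J. \textbf{99}, 419 (1999).
\bibitem{DM} V. Dewan and S. Muirhead, arXiv:2102.12123.
\bibitem{BSW} I. Benjamini, O. Schramm, and D. B. Wilson, arXiv:math/0410282.
\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm, and R. A. Servedio, in \emph{Proc. 46th IEEE FOCS} (2005), p.~31.
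\bibitem{OS} R. O'Donnell and R. A. Servedio, SIAM J. Comput. \textbf{37}, 827 (2007).
\bibitem{DKS} P. Duncan, M. Kahle, and B. Schweinhart, arXiv:2011.11903.
\bibitem{AGMT} D. Ahlberg, S. Griffiths, R. Morris, and V. Tassion, Adv. Math. \textbf{286}, 889 (2016).
\bibitem{Tal} M. Talagrand, Ann. Probab. \textbf{22}, 1576 (1994).
\bibitem{CL} D. Cordero-Erausquin and M. Ledoux, Lect. Notes Math. \textbf{2050}, 169 (2012).
\bibitem{DRT} H. Duminil-Copin, A. Raoufi, and V. Tassion, Probab. Theory Relat. Fields \textbf{173}, 479 (2019).
\bibitem{Harris} T. E. Harris, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).
\bibitem{Caf} L. A. Caffarelli, Commun. Math. Phys. \textbf{214}, 547 (2000).
\bibitem{Tas} V. Tassion, Ann. Probab. \textbf{44}, 3385 (2016).
\end{thebibliography}

\end{document}
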